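\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\yy}{\langle y\rangle}

\begin{document}

\title{\bf Short proofs of the LAN Property and of rate optimal estimation for stable jumps in presence of a Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
Bayraktar and Cl\'ement established the LAN Property for the diffusion, scaling and jump activity parameters of the sum of a Brownian Motion and a symmetric stable process observed at high frequency. We give a short proof of this theorem. Rotating the Fourier inversion integral shows that the density of a rescaled increment is exactly a Gaussian density plus a power function times a factor with bounded derivatives. This one formula controls all the derivatives of the log-likelihood, and it gives the Fisher information by dominated convergence. We then combine it with a comparison of generators to obtain a short proof of their second theorem, on quasi-likelihood estimation for a stochastic equation with locally stable jumps.

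\noindent
\textbf{MSC 2020}. 60G51; 60G52; 62F12; 62M05.

\noindent
\textbf{Key words}: Fisher information; jump activity; LAN property; quasi-likelihood; stable process.

\section{Introduction}

When a process with both a diffusion part and jumps is sampled with step $1/n$, its small jumps are hidden by the Brownian fluctuations. The jump parameters can then only be learned from a vanishing fraction of the increments, and the best possible accuracy is not obvious. The usual way to determine it is to prove the Local Asymptotic Normality (LAN) Property, a quadratic expansion of the log-likelihood ratio with an asymptotically Gaussian linear term. If the information matrix of this expansion is non-singular, the convolution and minimax theorems give the optimal rate and variance (see Le Cam and Yang \cite{LY}).

For a symmetric stable process $\delta S^\alpha$ without Brownian part, Brouste and Masuda \cite{BM} obtained a non-singular information for $(\delta,\alpha)$ by using a non-diagonal rate. For the model
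$$Y_t=\sigma B_t+\delta S^\alpha_t,$$
A\"{\i}t-Sahalia and Jacod \cite{AJ08,AJ12} studied the Fisher information and found the marginal rates, and Mies \cite{Mies} showed that the associated diagonal normalization has a singular limit. The joint problem was solved by Bayraktar and Cl\'ement \cite[Theorem 2.1]{BC}, who identified the correct non-diagonal rate and proved the LAN Property. Their proof starts from the convolution of the Gaussian and stable densities. The density and each of its first derivatives are expanded separately, and a three-index family of integrals is bounded to handle the higher derivatives. The information comes from upper and lower estimates of truncated integrals, in which terms of order $\ln\ln n$ and $(\ln\ln n)^2$ cancel at the end (Lemmas 4.1--4.5, 5.1, 5.2 and Proposition 4.1 in \cite{BC}).

In this paper, we replace that analysis by two observations. First, the density of $\sqrt n\,Y_{1/n}$ is \emph{exactly}
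$$\phi_\sigma(y)+\lambda_n|y|^{-1-\alpha}R(y,\sigma,\lambda_n,\alpha)\quad\text{for }|y|\ge2,\qquad \lambda_n=\delta^\alpha n^{\alpha/2-1},$$
where $\phi_\sigma$ is Gaussian and $R$ is a fixed function whose derivatives are all bounded. Unlike an expansion, this identity can be differentiated, so no derivative needs a study of its own and no property of the stable density is used. Second, after the substitution $y=t\sigma\sqrt{(2-\alpha)\ln n}$, the integrand of the normalized information has a pointwise limit. No diverging term appears, and the limit is a second moment matrix under a Pareto law.

We next turn to a stochastic equation with locally stable jumps. Improving on the rates of A\"{\i}t-Sahalia and Jacod \cite{AJ09} and Bull \cite{Bull}, Theorem 3.1 in \cite{BC} shows that a quasi-likelihood estimator attains the rate of the L\'evy model. The proof there uses weak and strong error bounds for the Euler scheme, followed by a total variation bound between the locally stable and stable laws. We obtain the theorem from a single weak error bound, given by one application of It\^o's formula.

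Both theorems, including the rate and the information matrices, are due to Bayraktar and Cl\'ement. We keep their general scheme (convergence of the score and of the Hessian) but use none of their results. The comparison with a Gaussian density plus a power tail, and the role of the threshold $\sqrt{(2-\alpha)\ln n}$, go back to \cite{AJ12}; see also Chen, Kim and Song \cite{CKS} for two-sided bounds on this density. Contour rotation is the classical approach to stable tails (P\'olya \cite{Polya}, Bergstr\"om \cite{Berg}). Bounding weak errors through the backward Kolmogorov equation is also classical \cite{TT,PT,MZ}, and the parity argument that we add to it is used in \cite{JP} and \cite{BC}.

Sections \ref{S:LAN} and \ref{S:SDE} present the results for the L\'evy process and for the stochastic equation. The properties of the density are stated in Section \ref{S:dens}, and Section \ref{S:proof} contains the proofs. The LAN Property needs only Sections \ref{S:dens}, \ref{Ss:LAN} and \ref{Ss:dens}.

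\medskip

In what follows $n$ is large enough, and $C,p$ are positive constants whose values may vary. They do not depend on $n$, on the space variable $y$, or on the parameters as long as these stay in a compact set. Logarithmic factors are harmless in all the remainder terms, so we write
$$A\lesssim A'\quad\text{if}\quad \|A\|\le C\,\big(\ln(n+|y|)\big)^p\,A',$$
with $y=0$ when there is no variable $y$. Here $\|\cdot\|$ is the Euclidean norm. We set $\Delta^n_iY=Y_{(i+1)/n}-Y_{i/n}$ and $\E_i=\E(\cdot\,|\,\F_{i/n})$, and $\sum_i$ runs over $0\le i\le n-1$. The arrows $\Rightarrow$, $\xRightarrow{\mathcal L_s}$ and $\xrightarrow{\PP}$ stand for convergence in law, stable convergence in law and convergence in probability, all under the true parameter $\theta_0$.

\section{LAN Property for the sum of a Brownian Motion and a stable process}\label{S:LAN}

Let $B$ be a standard Brownian Motion and $S^\alpha$ an independent L\'evy process with $\E e^{i\xi S^\alpha_1}=e^{-|\xi|^\alpha}$. The L\'evy measure of $S^\alpha$ is $c_\alpha|z|^{-1-\alpha}dz$ (see Sato \cite[Section 14]{Sato}), where
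$$c_\alpha=\frac1\pi\,\Gamma(1+\alpha)\sin\frac{\pi\alpha}{2}.$$
By the reflection formula, this is the constant $c_\alpha$ of \cite{BC}. We observe $(Y_{i/n})_{0\le i\le n}$, where
$$Y_t=\sigma B_t+\delta S^\alpha_t,\qquad \theta=(\sigma,\delta,\alpha)\in\Theta=(0,\infty)\times(0,\infty)\times(0,2).$$
The variables $\sqrt n\,\Delta_i^nY$ are i.i.d., and we denote their density by $f_n(\cdot,\theta)$. Up to an additive constant, the log-likelihood is $\ln L_n(\theta)=\sum_i\ln f_n(\sqrt n\,\Delta^n_iY,\theta)$. The rate is
\begin{equation}\label{eq:un}
u_n(\theta)=\begin{pmatrix} n^{-1/2}&0&0\\ 0&r_n&-r_n\frac{\delta}{2\alpha}(\ln n-\ln\ln n)\\ 0&0&r_n\end{pmatrix},\qquad r_n=\Big(\frac{\ln n}{n}\Big)^{\alpha/4},
\end{equation}
and the information matrix is
\begin{equation}\label{eq:I}
I(\theta)=\begin{pmatrix}\frac{2}{\sigma^2}&0&0\\[2pt] 0&\frac{\alpha^2}{\delta^2}\kappa_0&\frac{\alpha}{\delta}\kappa_0\kappa_1\\[2pt] 0&\frac{\alpha}{\delta}\kappa_0\kappa_1&\kappa_0\big(\kappa_1^2+\frac1{\alpha^2}\big)\end{pmatrix},
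\end{equation}
with
$$\kappa_0=\frac{2c_\alpha}{\alpha}\Big(\frac{\delta}{\sigma\sqrt{2-\alpha}}\Big)^{\alpha},\qquad \kappa_1=\ln\Big(\frac{\delta}{\sigma\sqrt{2-\alpha}}\Big)+\frac{\partial_\alpha c_\alpha}{c_\alpha}-\frac1\alpha.$$
The lower block has determinant $\kappa_0^2/\delta^2$, so $I(\theta)$ is positive definite. We fix $\theta_0\in\Theta$ and set
$$\Lambda_n(h)=\ln L_n(\theta_0+u_n(\theta_0)h)-\ln L_n(\theta_0).$$

\begin{prop}\label{P:main}
We have
$$\nabla\Lambda_n(0)\Rightarrow\mathcal N(0,I(\theta_0))\qquad\text{and}\qquad \sup_{\|h\|\le\ln n}\|\nabla^2\Lambda_n(h)+I(\theta_0)\|\xrightarrow{\PP}0.$$
\end{prop}

The main theorem follows at once.

\begin{thm}[{\cite[Theorem 2.1]{BC}}]\label{T:LAN}
For every $\theta_0\in\Theta$ and every compact set $K\subset\R^3$,
$$\sup_{h\in K}\Big|\ln\frac{L_n(\theta_0+u_n(\theta_0)h)}{L_n(\theta_0)}-h^T\Delta_n(\theta_0)+\frac12h^TI(\theta_0)h\Big|\xrightarrow{\PP}0,$$
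where $\Delta_n(\theta_0)=u_n(\theta_0)^T\nabla_\theta\ln L_n(\theta_0)\Rightarrow\mathcal N(0,I(\theta_0))$.
\end{thm}

\begin{proof}
We have $\Lambda_n(0)=0$ and $\nabla\Lambda_n(0)=\Delta_n(\theta_0)$. Apply Taylor's formula to $\Lambda_n$ and use Proposition \ref{P:main}.
\end{proof}

\section{Estimation for a stochastic equation with locally stable jumps}\label{S:SDE}

We now observe $(X_{i/n})_{0\le i\le n}$, where $X$ solves, for $\theta=\theta_0$,
\begin{equation}\label{eq:SDE}
X_t=x_0+\int_0^tb(X_s)ds+\int_0^ta(X_s,\sigma)dB_s+\delta\int_0^tc(X_{s-})dL^\alpha_s.
\end{equation}
Here $\delta>0$, $\alpha\in(0,2)$, $L^\alpha$ is a symmetric pure-jump L\'evy process independent of $B$, and $(\F_t)$ is the augmented filtration of $(B,L^\alpha)$. The assumptions are those of \cite{BC}.

\medskip\noindent
{\bf H1 (Regularity).} For some neighborhood $V_{\sigma_0}$ of $\sigma_0$, the function $a$ is $\mathcal C^3$ on $\R\times V_{\sigma_0}$, and $b,c$ are $\mathcal C^2$ on $\R$. On these sets $a$ and $c$ are bounded below by a positive constant. The derivatives $\partial_xa(\cdot,\sigma_0)$, $b'$, $c'$ are bounded.

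\medskip\noindent
{\bf H2 (L\'evy measure).} The L\'evy measure of $L^\alpha$ is $\nu(dz)=c_\alpha\tau(z)|z|^{-1-\alpha}dz$, where $\tau\ge0$ is even, bounded, and $\tau(z)=1+O(|z|)$ as $z\to0$.

\medskip
With $\beta(x,\theta)=(a(x,\sigma),\delta c(x),\alpha)$, the quasi-likelihood is given, up to an additive constant, by
$$\ln\tilde L_n(\theta)=\sum_i\ln f_n\big(\sqrt n\,\Delta^n_iX,\beta(X_{i/n},\theta)\big).$$
We set $A(x)=\mathrm{diag}(\partial_\sigma a(x,\sigma_0),c(x),1)$ and
$$\overline I_t=\int_0^tA(X_s)\,I(\beta(X_s,\theta_0))\,A(X_s)\,ds,\qquad \overline I=\overline I_1.$$
The matrix $\overline I$ is the one denoted by $\overline I(\theta_0)$ in \cite{BC}. Its lower block is always positive definite. The statement below involves $\overline I^{-1/2}$, so it presupposes, here as in \cite{BC}, that $\int_0^1(\partial_\sigma a(X_s,\sigma_0))^2ds>0$ almost surely.

\begin{thm}[{\cite[Theorem 3.1]{BC}}]\label{T:SDE}
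Under {\bf H1} and {\bf H2}, there is a sequence $\hat\theta_n\xrightarrow{\PP}\theta_0$ such that $\PP(\nabla_\theta\ln\tilde L_n(\hat\theta_n)=0)\to1$ and, stably with respect to $\F_1$,
$$u_n(\theta_0)^{-1}(\hat\theta_n-\theta_0)\xRightarrow{\mathcal L_s}\overline I^{-1/2}\mathcal N,$$
where $\mathcal N$ is a standard Gaussian vector independent of $\F_1$.
\end{thm}

\begin{rem}
In particular the convergence is stable with respect to $\sigma(L^{\alpha_0}_s,s\le1)$, as stated in \cite{BC}. The root that we construct is a local maximum. Hence the case $a=\sigma$, $b=0$, $c=\tau=1$ gives Corollary 2.1 of \cite{BC} on the maximum likelihood estimator.
\end{rem}

Only one approximation result is needed to pass from the L\'evy process to the stochastic equation. We write $\|F\|_{\mathcal C^3}=\max_{0\le k\le3}\sup|F^{(k)}|$.

\begin{prop}\label{P:step}
Assume {\bf H1} and {\bf H2}. Assume also that $a(\cdot,\sigma_0),b,c$ are bounded together with their first two derivatives, and that $\tau$ has bounded support. There exist $\gamma>1-\alpha_0/4$ and $C$ such that, for every starting point $x_0=x$ and every even $\mathcal C^3$ function $F$ with $\|F\|_{\mathcal C^3}\le1$,
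$$\Big|\E F(\sqrt n\,\Delta^n_0X)-\int F(y)f_n(y,\beta(x,\theta_0))dy\Big|+\Big|\E\big(F(\sqrt n\,\Delta^n_0X)\Delta^n_0B\big)\Big|\le Cn^{-\gamma}.$$
\end{prop}

\section{An exact formula for the density and its consequences}\label{S:dens}

\subsection{The formula}

Let $\phi_\sigma$ be the $\mathcal N(0,\sigma^2)$ density. We fix a smooth even function $y\mapsto\yy\ge1$ such that $\yy=|y|$ for $|y|\ge2$.

\begin{lem}\label{L:R}
There is a smooth function $R$ on $\R\times(0,\infty)\times[0,\infty)\times(0,2)$, even in its first variable, such that the law with characteristic function $\exp(-\sigma^2\xi^2/2-\lambda|\xi|^\alpha)$ has density
$$\phi_\sigma(y)+\lambda\yy^{-1-\alpha}R(y,\sigma,\lambda,\alpha).$$
Uniformly for $(\sigma,\lambda,\alpha)$ in a compact set, $R$ and each of its partial derivatives are bounded in $y\in\R$, and
$$R\to c_\alpha,\qquad \partial_\alpha R\to\partial_\alpha c_\alpha\qquad\text{as }|y|\to\infty.$$
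\end{lem}

The lemma applies to $\sqrt n\,Y_{1/n}$ with $\lambda=\lambda_n$, and gives
\begin{equation}\label{eq:f}
f_n=\phi_\sigma+\psi_n\,R(y,\sigma,\lambda_n,\alpha),\qquad\text{where}\quad \lambda_n=\delta^\alpha n^{\alpha/2-1},\quad \psi_n=\lambda_n\yy^{-1-\alpha}.
\end{equation}
Outside a fixed bounded interval we have $R\ge c_\alpha/2$, and on this interval $\psi_n/\phi_\sigma\to0$ uniformly. Therefore
\begin{equation}\label{eq:two}
C^{-1}(\phi_\sigma+\psi_n)\le f_n\le C(\phi_\sigma+\psi_n).
\end{equation}
In particular the weight of the jump part,
$$\rho_n(y,\theta)=\psi_n/f_n,$$
is bounded. Since $\ln(n+|y|)\le\ln n+\ln(1+|y|)$, the relation $\lesssim$ can be integrated:
\begin{equation}\label{eq:int}
F\lesssim\psi_n\ \text{ implies }\int F\,dy\lesssim\lambda_n,\qquad F\lesssim f_n\ \text{ implies }\int F\,dy\lesssim1.
\end{equation}

\subsection{Derivatives and Fisher information}

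Differentiating \eqref{eq:f} gives the two facts used in the statistical arguments.

\begin{lem}\label{L:der}
Let $D$ be a partial derivative of order at least one in $(y,\sigma,\delta,\alpha)$. Then
$$Df_n\lesssim f_n,\qquad D\ln f_n\lesssim1,\qquad D\ln\rho_n\lesssim1.$$
If $D$ contains $\partial_\delta$ or $\partial_\alpha$, then $D\ln f_n\lesssim\rho_n$.
\end{lem}

\begin{prop}\label{P:info}
Uniformly on compact subsets of $\Theta$,
$$I_n(\theta):=n\,u_n(\theta)^T\Big(\int\frac{\nabla_\theta f_n\,\nabla_\theta f_n^T}{f_n}(y,\theta)\,dy\Big)u_n(\theta)\longrightarrow I(\theta).$$
\end{prop}

\section{Proofs}\label{S:proof}

In Sections \ref{Ss:LAN} and \ref{Ss:SDE}, $u_n$ and $r_n$ are taken at $\theta_0$.

\subsection{LAN Property}\label{Ss:LAN}

\subsubsection{Proof of Proposition \ref{P:main}}

For $\|h\|\le\ln n$, let $g_n(y,h)=\ln f_n(y,\theta_0+u_nh)$ and
$$s_n(y)=\nabla_hg_n(y,0),\qquad j_n(y)=\nabla^2_hg_n(y,0),\qquad e_n(y)=n^{-3/2}+r_n^3\,\rho_n(y,\theta_0).$$
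The function $e_n$ will dominate all the remainders. Differentiation in $h_1$ acts as $n^{-1/2}\partial_\sigma$, and differentiation in $h_2$ or $h_3$ acts as a combination of $\partial_\delta$ and $\partial_\alpha$ with coefficients $\lesssim r_n$. As $n^{-1/2}\le r_n$, Lemma \ref{L:der} yields
$$\nabla^k_hg_n(y,h)\lesssim n^{-k/2}+r_n^k\,\rho_n(y,\theta_0+u_nh),\qquad k=1,2,3.$$
It also yields $\ln\rho_n(y,\theta_0+u_nh)-\ln\rho_n(y,\theta_0)\lesssim\|u_nh\|\lesssim r_n$, so that $\rho_n(y,\theta_0+u_nh)\le2\rho_n(y,\theta_0)$ for $|y|\le n$. Since $\rho_n$ is bounded, we obtain
\begin{equation}\label{eq:env}
\|s_n\|^3+\|j_n\|^2\lesssim e_n\ \text{ on }\R,\qquad \sup_{\|h\|\le\ln n}\|\nabla_h^2g_n(\cdot,h)-j_n\|\lesssim e_n\ \text{ on }[-n,n].
\end{equation}
Write $f_n=f_n(\cdot,\theta_0)$. From \eqref{eq:int} and $nr_n^2\lambda_n\lesssim1$, we get
\begin{equation}\label{eq:small}
n\int Ff_n\,dy\lesssim n^{-1/2}+nr_n^3\lambda_n\lesssim r_n\qquad\text{whenever }F\lesssim e_n.
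\end{equation}
The bound $Df_n\lesssim f_n$ and \eqref{eq:two} allow us to differentiate $\int f_n(y,\theta)dy=1$ twice under the integral sign, whence
\begin{equation}\label{eq:bart}
\int s_nf_n\,dy=0,\qquad n\int s_ns_n^Tf_n\,dy=-n\int j_nf_n\,dy=I_n(\theta_0).
\end{equation}

The variables $U_i=\sqrt n\,\Delta^n_iY$ are i.i.d.\ with density $f_n$, and $I_n(\theta_0)\to I(\theta_0)$ by Proposition \ref{P:info}. By \eqref{eq:env} and \eqref{eq:small}, $n\E\|s_n(U_0)\|^3$ and $n\E\|j_n(U_0)\|^2$ tend to $0$. In view of \eqref{eq:bart}, Lyapunov's theorem and Chebyshev's inequality give
$$\nabla\Lambda_n(0)=\sum_is_n(U_i)\Rightarrow\mathcal N(0,I(\theta_0)),\qquad \nabla^2\Lambda_n(0)=\sum_ij_n(U_i)\xrightarrow{\PP}-I(\theta_0).$$
Finally $\max_i|U_i|\le2\sqrt n\sup_{t\le1}|Y_t|$, which is at most $n$ with probability tending to one. On this event,
$$\sup_{\|h\|\le\ln n}\|\nabla^2\Lambda_n(h)-\nabla^2\Lambda_n(0)\|\lesssim\sum_ie_n(U_i),$$
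and the last sum has expectation $\lesssim r_n$ by \eqref{eq:small}. \qed

\subsection{SDE estimation}\label{Ss:SDE}

\subsubsection{Proof of Theorem \ref{T:SDE}}

Let $\tilde\Lambda_n(h)=\ln\tilde L_n(\theta_0+u_nh)-\ln\tilde L_n(\theta_0)$. It is enough to show that
\begin{equation}\label{eq:goal}
\nabla\tilde\Lambda_n(0)\xRightarrow{\mathcal L_s}\overline I^{1/2}\mathcal N,\qquad \varepsilon_n:=\sup_{\|h\|\le\ln n}\|\nabla^2\tilde\Lambda_n(h)+\overline I\|\xrightarrow{\PP}0.
\end{equation}
Indeed, let $\mu>0$ be the smallest eigenvalue of $\overline I$. With probability tending to one, $\varepsilon_n\le\mu/2$ and $\|\nabla\tilde\Lambda_n(0)\|<\frac\mu4\ln n$. Then $\tilde\Lambda_n$ is strictly concave on the ball $\|h\|\le\ln n$, vanishes at $0$ and is negative on the boundary. So it has a unique maximizer $\hat h_n$ in the ball, which is a critical point, and $\|\nabla\tilde\Lambda_n(0)-\overline I\hat h_n\|\le\varepsilon_n\|\hat h_n\|$. Thus $\hat h_n=\overline I^{-1}\nabla\tilde\Lambda_n(0)+o_\PP(1)$, and $\hat\theta_n=\theta_0+u_n\hat h_n$ has the required properties.

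\paragraph*{Localization.}
Let $\chi:\R\to[0,1]$ be smooth, even, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Keeping the same filtration, replace $x$ by $x\chi(x/K)$ in $a,b,c$ and remove from $L^{\alpha_0}$ the jumps of size larger than $K$. The new solution equals $X$ on $[0,1]$ if $\sup_{t\le1}|X_t|<K$ and no jump is removed on $[0,1]$. The probability of this event tends to one as $K\to\infty$. To prove \eqref{eq:goal}, we may therefore assume that Proposition \ref{P:step} applies and that, for $\theta$ near $\theta_0$ and uniformly in $x$, $\beta(x,\theta)$ stays in a compact subset of $\Theta$ and has bounded $\theta$-derivatives up to order three.

\paragraph*{Conditional moments.}
Define $g_n,s_n,j_n,e_n$ as in Section \ref{Ss:LAN}, with $f_n$ and $\rho_n$ evaluated at $\beta(x,\theta)$ instead of $\theta$. They now depend also on $x$. The first component of $\beta$ involves only the parameter $\sigma$, and the other two involve only $(\delta,\alpha)$. By the chain rule, the derivation of \eqref{eq:env}--\eqref{eq:bart} is thus unchanged and uniform in $x$. Since $A(x)u_n=u_n(\beta(x,\theta_0))A(x)$, the matrix $I_n(\theta_0)$ in \eqref{eq:bart} becomes $A(x)I_n(\beta(x,\theta_0))A(x)$.

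Let $F(x,y)$ be an entry of $s_n$, $s_ns_n^T$, $j_n$ or $e_n$. It is even in $y$, and $\partial_y^kF\lesssim r_n$ for $0\le k\le3$ by Lemma \ref{L:der}. Hence, with $f_n=f_n(\cdot,\beta(x,\theta_0))$ and using \eqref{eq:two},
$$\|\chi(\cdot/n)F(x,\cdot)\|_{\mathcal C^3}\lesssim r_n,\qquad \int_{|y|>n}|F|f_n\,dy\lesssim n^{\alpha_0/2-1}n^{-\alpha_0}.$$
Put $U_i=\sqrt n\,\Delta^n_iX$ and $[F]_i=\chi(U_i/n)F(X_{i/n},U_i)$. The Markov property and Proposition \ref{P:step} give
\begin{equation}\label{eq:transfer}
\sum_i\Big|\E_i[F]_i-\int F(X_{i/n},y)f_n(y,\beta(X_{i/n},\theta_0))dy\Big|+\sum_i\big|\E_i([F]_i\Delta^n_iB)\big|\lesssim n^{-\epsilon},
\end{equation}
where $\epsilon=\min(\gamma-1+\alpha_0/4,\ \alpha_0/2)>0$. Together with \eqref{eq:bart}, Proposition \ref{P:info} and the convergence of Riemann sums along the c\`adl\`ag path of $X$, this shows that, for $t\in[0,1]$,
\begin{equation}\label{eq:mom}
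\sum_i\|\E_i[s_n]_i\|\xrightarrow{\PP}0,\qquad \sum_{i<\lfloor nt\rfloor}\E_i\big([s_n]_i[s_n]_i^T\big)\xrightarrow{\PP}\overline I_t,\qquad \sum_i\E_i[j_n]_i\xrightarrow{\PP}-\overline I.
\end{equation}
For the second limit we used \eqref{eq:transfer} with the cut-off $\chi^2$ in place of $\chi$. With probability tending to one we have $\max_i|U_i|\le n$, and then, by \eqref{eq:env},
$$\nabla\tilde\Lambda_n(0)=\sum_i[s_n]_i,\qquad \sup_{\|h\|\le\ln n}\Big\|\nabla^2\tilde\Lambda_n(h)-\sum_i[j_n]_i\Big\|\lesssim\sum_i[e_n]_i.$$

\paragraph*{Convergence of the Hessian.}
By \eqref{eq:small} and \eqref{eq:transfer}, $\E\sum_i[e_n]_i\lesssim r_n+n^{-\epsilon}$. Since $\|[j_n]_i\|^2\lesssim[e_n]_i$, the sum of martingale differences $\sum_i([j_n]_i-\E_i[j_n]_i)$ tends to $0$ in $L^2$. With \eqref{eq:mom} and the last display, this proves that $\varepsilon_n\xrightarrow{\PP}0$.

\paragraph*{Stable convergence of the score.}
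The variables $\zeta_i=[s_n]_i$ are $\F_{(i+1)/n}$-measurable and bounded by a deterministic $d_n\lesssim r_n$, so $d_n\to0$. We use Theorem IX.7.28 in Jacod and Shiryaev \cite{JS}. For such an array, it states that $\sum_i\zeta_i\xRightarrow{\mathcal L_s}\overline I^{1/2}\mathcal N$ provided that the first two limits in \eqref{eq:mom} hold and that
$$\sum_i\|\E_i(\zeta_i\Delta^n_iM)\|\xrightarrow{\PP}0$$
for $M=B$ and for every bounded martingale $M$ orthogonal to $B$. The case $M=B$ is contained in \eqref{eq:transfer}. In the other case, by the representation theorem \cite[Theorem III.4.34]{JS}, $M-M_0$ is the integral of a predictable function $w(s,z)$ against the compensated jump measure of the original process $L^{\alpha_0}$, with $\E\int_0^1\!\int w^2\nu(dz)ds<\infty$. Split this integral as $M'+M''$ according to whether $|z|>\eta$ or $|z|\le\eta$. Since $\nu(|z|>\eta)<\infty$, $M'$ has integrable variation, and
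$$\E\sum_i\|\zeta_i\|\,|\Delta^n_iM|\le d_n\,\E\int_0^1|dM'_s|+\Big(\sum_i\E\|\zeta_i\|^2\Big)^{1/2}\big(\E|M''_1|^2\big)^{1/2}.$$
The sum $\sum_i\E\|\zeta_i\|^2$ is bounded, by \eqref{eq:bart} and \eqref{eq:transfer}. We conclude by letting $n\to\infty$ and then $\eta\to0$. \qed

\subsubsection{Proof of Proposition \ref{P:step}}

We write $\alpha,\delta,a(\cdot)$ for $\alpha_0,\delta_0,a(\cdot,\sigma_0)$. Since $\frac1\alpha+\frac\alpha4-1=\frac{(2-\alpha)^2}{4\alpha}>0$, we can choose $q\in(1\vee\alpha,2)$ with $1/q>1-\alpha/4$. We also choose $\eta\in(\alpha/2,1\wedge\alpha)$, and set
$$\gamma=\min\big(1/q,\ 1-(\alpha-\eta)/2\big)>1-\alpha/4.$$
For $t\le1$, let $V_t=\sqrt n(X_{t/n}-x)$ and $W_t=\sqrt nB_{t/n}$. We have
\begin{equation}\label{eq:V}
\E V_t^2\le C,\qquad \|V_t-a(x)W_t\|_{L^q}\le Cn^{1/2-1/q}.
\end{equation}
The first bound follows from It\^o's isometry. It implies that the drift and Brownian parts of $V_t-a(x)W_t$ are $O(n^{-1/2})$ in $L^2$. By Burkholder's inequality and the subadditivity of $u\mapsto u^{q/2}$, the jump part has $L^q$ norm at most $C\sqrt n\,(n^{-1}\int|z|^q\nu(dz))^{1/q}$. This gives the second bound.

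As $F$ is even, $\E(F(a(x)W_1)W_1)=0$. So \eqref{eq:V} and H\"older's inequality bound the second term of the proposition:
$$n^{-1/2}|\E(F(V_1)W_1)|\le n^{-1/2}\,\E\big(|V_1-a(x)W_1|\,|W_1|\big)\le Cn^{-1/q}.$$

For the first term, let $Z$ be a L\'evy process such that $Z_1$ has density $f_n(\cdot,\beta(x,\theta_0))$. With $x'=x+y/\sqrt n$ and $D_zg(y)=g(y+z)+g(y-z)-2g(y)$, the generators of $V$ and $Z$ are
\begin{align*}
\mathcal A^Vg(y)&=\frac{b(x')}{\sqrt n}g'(y)+\frac{a(x')^2}{2}g''(y)+c_\alpha\lambda_n\int_0^\infty D_zg(y)\,c(x')^\alpha\,\tau\Big(\frac{z}{\sqrt n\,\delta c(x')}\Big)\frac{dz}{z^{1+\alpha}},\\
\mathcal A^Zg(y)&=\frac{a(x)^2}{2}g''(y)+c_\alpha\lambda_n\int_0^\infty D_zg(y)\,c(x)^\alpha\frac{dz}{z^{1+\alpha}},
\end{align*}
where $\lambda_n=\delta^\alpha n^{\alpha/2-1}$. The function $F_t(y)=\E F(y+Z_{1-t})$ is even, satisfies $\|F_t\|_{\mathcal C^3}\le1$, and solves $\partial_tF_t=-\mathcal A^ZF_t$. It\^o's formula gives
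\begin{equation}\label{eq:ito}
\E F(V_1)-\E F(Z_1)=\int_0^1\E\big[(\mathcal A^V-\mathcal A^Z)F_t(V_t)\big]dt.
\end{equation}
We have $|D_zF_t|\le4(z^2\wedge1)$. Moreover $|\tau(u)-1|\le C|u|^\eta$ for $u\ne0$ by {\bf H2}, so the factors $c(x')^\alpha\tau(\cdots)$ and $c(x)^\alpha$ differ by at most $Cn^{-\eta/2}(|y|+z^\eta)$. Using $\eta<\alpha$ in the integral, and Taylor's formula for $b$ and $a^2$, we get
$$\big|(\mathcal A^V-\mathcal A^Z)F_t(y)-n^{-1/2}H_t(y)\big|\le C(1+y^2)\,n^{-1+(\alpha-\eta)/2},$$
where $H_t(y)=b(x)F_t'(y)+(aa')(x)\,yF_t''(y)$. The function $H_t$ is odd, so $\E H_t(a(x)W_t)=0$. It also satisfies $|H_t(y)-H_t(w)|\le C(1+|w|)|y-w|$. By \eqref{eq:V} and H\"older's inequality, $n^{-1/2}|\E H_t(V_t)|\le Cn^{-1/q}$. Hence \eqref{eq:ito} is at most $Cn^{-\gamma}$ in absolute value. \qed

\subsection{Density}\label{Ss:dens}

\subsubsection{Proof of Lemma \ref{L:R}}

Write $e^{-w}=1-wQ(w)$, with $Q(w)=\int_0^1e^{-tw}dt$. The entire function $Q$ and all its derivatives are bounded by $1$ on $\{\operatorname{Re}w\ge0\}$. Fourier inversion gives the announced formula with
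$$R=-\frac{\yy^{1+\alpha}}{\pi}\operatorname{Re}\int_0^\infty e^{iy\xi}\,\xi^\alpha G(\xi)\,d\xi,\qquad G(\xi)=e^{-\sigma^2\xi^2/2}Q(\lambda\xi^\alpha).$$
This function is even in $y$, and it is smooth thanks to the Gaussian factor. So only $y\ge2$ remains to be considered.

In the sector $0\le\arg\xi\le\pi/8$ we have $|e^{iy\xi}|\le1$, $\operatorname{Re}\xi^\alpha\ge0$ and $|e^{-\sigma^2\xi^2/2}|\le e^{-\sigma^2|\xi|^2/4}$. By Cauchy's theorem we may integrate along the ray $\mathcal R=e^{i\pi/8}(0,\infty)$ instead of $(0,\infty)$. The substitution $\xi=z/y$ then gives
\begin{equation}\label{eq:ray}
R=-\frac1\pi\operatorname{Re}\int_{\mathcal R}e^{iz}z^\alpha\,G(z/y)\,dz,\qquad y\ge2,
\end{equation}
and $e^{iz}$ decays exponentially along $\mathcal R$.

Applying to $G$ any product of the operators $\xi\partial_\xi$, $\partial_\sigma$, $\partial_\lambda$, $\partial_\alpha$ produces a finite combination, with bounded coefficients, of the functions
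$$\xi^{2j+\alpha k}(\ln\xi)^m\,e^{-\sigma^2\xi^2/2}\,Q^{(k)}(\lambda\xi^\alpha),\qquad j,k,m\ge0,\quad m=0\text{ if }k=0.$$
These are all bounded on $\mathcal R$. As $\partial_y[G(z/y)]=-y^{-1}(\xi\partial_\xi G)(z/y)$, differentiation under the integral sign in \eqref{eq:ray} shows that $R$ and all its derivatives are bounded.

Finally, $G(\xi)\to1$ and $\partial_\alpha G(\xi)\to0$ as $\xi\to0$, uniformly in the parameters. By dominated convergence, as $y\to\infty$, $R$ tends uniformly to
$$-\frac1\pi\operatorname{Re}\int_{\mathcal R}e^{iz}z^\alpha dz=-\frac1\pi\operatorname{Re}\big(e^{i\pi(1+\alpha)/2}\big)\Gamma(1+\alpha)=c_\alpha,$$
and $\partial_\alpha R$ tends uniformly to the derivative of this expression. The integral is computed by turning $\mathcal R$ onto the positive imaginary axis. \qed

\subsubsection{Proof of Lemma \ref{L:der}}

Every derivative of
\begin{equation}\label{eq:lnpsi}
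\ln\lambda_n=\alpha\ln\delta+(\alpha/2-1)\ln n\qquad\text{and of}\qquad\ln\psi_n=\ln\lambda_n-(1+\alpha)\ln\yy
\end{equation}
is $\lesssim1$. Hence $D\lambda_n\lesssim1$ and $D\psi_n\lesssim\psi_n$, and Lemma \ref{L:R} gives $D[\psi_nR(y,\sigma,\lambda_n,\alpha)]\lesssim\psi_n$. Next, $|D\phi_\sigma|\le C\yy^p\phi_\sigma$. This is $\lesssim\phi_\sigma$ for $|y|\le\ln n$, and it is at most $Cn^{-1}e^{-|y|}\le C\psi_n$ for $|y|>\ln n$. By \eqref{eq:f} and \eqref{eq:two}, $Df_n/f_n\lesssim1$. If $D$ contains $\partial_\delta$ or $\partial_\alpha$, then $D\phi_\sigma=0$ and $Df_n/f_n\lesssim\rho_n$.

The bounds on $D\ln f_n$ follow, because it is a linear combination of products $\prod_k(D_kf_n/f_n)$ with $\prod_kD_k=D$. Lastly, $\ln\rho_n=\ln\psi_n-\ln f_n$. \qed

\subsubsection{Proof of Proposition \ref{P:info}}

To get the uniformity, we let $\theta$ depend on $n$ and converge in $\Theta$, without showing this in the notation. By \eqref{eq:lnpsi},
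$$\partial_\delta\ln\psi_n=\frac\alpha\delta,\qquad \Big(\partial_\alpha-\frac{\delta}{2\alpha}(\ln n-\ln\ln n)\,\partial_\delta\Big)\ln\psi_n=\ln\frac{\delta\sqrt{\ln n}}{\yy}.$$
So the off-diagonal entry of \eqref{eq:un} simply measures $y$ in units of $\sqrt{\ln n}$. By \eqref{eq:f}, the last two coordinates of $u_n(\theta)^T\nabla_\theta f_n$ form the vector $r_n\psi_nm_n$, where
$$m_n(y)=\Big(\frac\alpha\delta R,\ \ R\ln\frac{\delta\sqrt{\ln n}}{\yy}+\partial_\alpha R\Big)^T+O(\lambda_n\ln n).$$
Here $\partial_\alpha R$ is taken at fixed $\lambda$. The remainder comes from $\partial_\lambda R$ and is uniform in $y$. In particular $m_n\lesssim1$.

\paragraph*{Diffusion entry and cross-terms.}
The $(1,1)$ entry is $\int(\partial_\sigma\phi_\sigma+\psi_n\partial_\sigma R)^2/f_n\,dy$. By \eqref{eq:two} the integrand is at most $C(\yy^4\phi_\sigma+\psi_n)$, so by dominated convergence this entry tends to $\int(\partial_\sigma\phi_\sigma)^2/\phi_\sigma\,dy=2/\sigma^2$. By Lemma \ref{L:der} and \eqref{eq:int}, the cross-terms are
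$$\sqrt n\,r_n\int(\partial_\sigma\ln f_n)\,m_n\psi_n\,dy\lesssim\sqrt n\,r_n\lambda_n\lesssim n^{\alpha/4-1/2},$$
and they tend to $0$.

\paragraph*{Jump block.}
This block is $nr_n^2\int m_nm_n^T\rho_n\psi_n\,dy$. We substitute $y=t\sigma\sqrt{(2-\alpha)\ln n}$, so that
$$\phi_\sigma(y)=\frac{n^{-(1-\alpha/2)t^2}}{\sigma\sqrt{2\pi}}.$$
For $|t|\le1/2$ we have $\rho_n\le C\lambda_n/\phi_\sigma\le C\lambda_n^{3/4}$. As $nr_n^2\lambda_n\lesssim1$, this region contributes $\lesssim\lambda_n^{3/4}$ and is negligible. For $|t|>1/2$ we have $\yy=|y|$, and the following two identities are exact:
$$nr_n^2\,\psi_n\,dy=\frac{\kappa_0}{c_\alpha}\,\frac{\alpha\,dt}{2|t|^{1+\alpha}},\qquad \frac1{\rho_n}=R+\frac{|y|^{1+\alpha}}{\sigma\delta^\alpha\sqrt{2\pi}}\,n^{(1-\alpha/2)(1-t^2)}.$$
For fixed $t$ with $|t|>1/2$ and $|t|\ne1$, Lemma \ref{L:R} now gives
$$\rho_n\to\frac{{\bf 1}_{|t|>1}}{c_\alpha},\qquad m_n\to c_\alpha\,m(t),\qquad\text{where}\quad m(t)=\Big(\frac\alpha\delta,\ \kappa_1+\frac1\alpha-\ln|t|\Big)^T.$$
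Moreover $\rho_n\le C$ and $\|m_n\|\le C(1+|\ln|t||)$ in this region. By dominated convergence the block tends to
$$\kappa_0\int_1^\infty m(t)m(t)^T\,\frac{\alpha\,dt}{t^{1+\alpha}}.$$
Under the Pareto law $\alpha t^{-1-\alpha}dt$ on $(1,\infty)$, $\ln t$ is exponential with mean $1/\alpha$. Thus the second coordinate of $m$ has mean $\kappa_1$ and variance $1/\alpha^2$, and the limit is the lower block of \eqref{eq:I}. \qed

\end{document}
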